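\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Dm}{\mathbb{D}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wtH}{\widetilde{H}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cU}{\mathsf{U}}
\newcommand{\Cal}{C^\infty_{\alpha,-,+}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the functional relations and sharp mapping properties of the X-ray transform on disks of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a simple geodesic disk of constant curvature, Monard showed that the normal operator of the X-ray transform is, up to a weight, the inverse square root of a degenerate elliptic operator, and deduced sharp mapping properties. We give a short, self-contained proof of these results. The flat case is obtained by integrating a ridge function along a chord with the fundamental theorem of calculus, and the curved case from the constancy of a Wronskian. No property of Zernike or Jacobi polynomials is used, and the footpoint map is never computed.
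\end{abstract}

\section{Introduction}

Fix $\kappa\in\Rm$ and $R>0$ such that $\lambda:=\kappa R^2\in(-1,1)$, and let
\begin{align*}
M=\{z\in\Cm:\ |z|\le R\},\qquad g=(1+\kappa|z|^2)^{-2}|dz|^2 .
\end{align*}
These surfaces have curvature $4\kappa$ and model the simple geodesic disks of constant curvature. In fan-beam coordinates, $(\beta,\alpha)\in\Sm^1\times\Sm^1$ labels the unit vector $-(1+\lambda)e^{i(\beta+\alpha)}$ at the boundary point $Re^{i\beta}$. Such vectors form $\partial SM$, which carries the measure $d\Sigma^2=\frac{R}{1+\lambda}\,d\beta\,d\alpha$, and the inward ones form $\partial_+SM=\{|\alpha|\le\pi/2\}$. If $\gamma_{\beta,\alpha}$ is the unit-speed geodesic issued from $(\beta,\alpha)\in\partial_+SM$ and $\tau$ is its exit time, the X-ray transform is
\begin{align*}
I_0f(\beta,\alpha)=\int_0^{\tau}f(\gamma_{\beta,\alpha}(\ell))\,d\ell .
\end{align*}
We write $I_0^*$ for the adjoint of $I_0\colon L^2(M,dVol_g)\to L^2(\partial_+SM,d\Sigma^2)$.

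Monard \cite{M20} related $I_0$ to a differential operator $\DD$ on $M$, and described its range on the Sobolev scale of $\DD$. His proof takes the kernel of $I_0^*$, several geometric identities and the spectrum of a boundary operator from \cite{MM}. The later works \cite{MMZ,EMZ}, which treat singular weights and the Poincar\'e disk, extend that method or build on its conclusions; see the survey \cite{M23}. This article reproves the two main theorems of \cite{M20} without using any of these results.

\paragraph{The Euclidean disk.} In \cite{M20}, the intertwining relation is found by differentiating the footpoint map twice and integrating by parts in the fiber. Following \cite{Maass}, it is then used to derive the singular value decomposition (SVD), whose singular values come from the norms of the Zernike polynomials. Regularity up to the boundary requires, in addition, bounds on Jacobi polynomials and recurrences for derivatives. Tabulated norms and derivative identities play the same roles in \cite{MMZ}.

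We work instead with ridge functions, that is, functions of a single linear coordinate. On them, the intertwining relation is an identity in one variable. Their integrals along a chord are given by a primitive at the two endpoints, and for a Chebyshev polynomial this yields the formula of Lemma \ref{lem:chord}. That formula produces the singular functions, their orthonormality and completeness, the singular values and the kernel of $I_0^*$ all at once.

The Euclidean SVD is classical, and we claim no novelty for it or for Lemma \ref{lem:chord}. The lemma is a case of Marr's formula \cite{Marr} and underlies the ridge basis of Logan and Shepp \cite{LS}. Elementary proofs are known, see \cite{BG,Xu}, and \cite{Xu} also records the Cartesian form of $\DD$ that we use. The idea of diagonalizing $I_0I_0^*$ comes from \cite{Davison,Louis}, see also \cite[Ch.~IV]{Natterer}. Backprojection was used in \cite{MMZ} to bound the singular functions; we use it to bound all their derivatives, which removes the need for recurrences.

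\paragraph{Constant curvature.} Central projection turns geodesics into straight lines, a fact long used to transfer Radon transforms, see \cite{Kurusa,EMZ} and \cite[\S2.3]{M23}. The maps $\Phi$ and $\fs$ below are those of \cite{MM,M20}. There they are shown to intertwine the backprojections, by means of M\"obius parameterizations, the law of sines and the Jacobian of a map between fibers. We only compute the velocity of a projected geodesic (Lemma \ref{lem:velocity}). This one formula gives the weights, the constants and the scattering relation. Our treatment of the Hilbert transform is a condensed form of the holomorphy argument in \cite{MM}.

\section{Main results}

\subsection{Functional relations}

Let $\Sc$ be the scattering relation, the involution of $\partial SM$ which exchanges the initial and final velocities of each geodesic. For a function $u$ on $\partial_+SM$, let $A_-u$ be its $\Sc$-odd extension to $\partial SM$. Set
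\begin{align*}
w(z):=\frac{1+\kappa|z|^2}{1-\kappa|z|^2},\qquad c:=\frac{4\pi R}{1-\kappa R^2}.
\end{align*}
The weight $w$ is smooth and positive on $M$, and $I_0w$ denotes the operator $f\mapsto I_0(wf)$.

\begin{theorem}[{\cite[Theorem 1]{M20}}]\label{thm:main1}
There are differential operators $\DD$ of order two on $M$ and $T$ of order one on $\partial_+SM$ such that, for all $u\in C^\infty(\partial_+SM)$ and $f\in C^\infty(M)$,
\begin{gather}
\DD I_0^*u=I_0^*(-T^2)u,\qquad I_0w\,\DD f=(-T^2)I_0w\,f, \label{eq:rel1}\\
\DD(I_0^*I_0w)^2f=c^2f. \label{eq:rel2}
\end{gather}
The first identity holds in the interior of $M$, and up to the boundary if $A_-u$ is smooth. The operator $\DD$ is of Kimura type, is formally self-adjoint on $L^2(M,w\,dVol_g)$, and satisfies $(\DD f,f)\ge\|f\|^2$ in that space.
\end{theorem}

Here \emph{Kimura type} means that $\DD$ is elliptic in the interior and that, near $\partial M$, the principal part of $-\DD$ is $Ar\partial_r^2+B\partial_\omega^2$, where $r$ is a boundary defining function, $\omega=\arg z$ and $A,B>0$. The operators $\DD$ and $T$, defined in \eqref{eq:LT} and \eqref{eq:LTkappa}, are the same as in \cite{M20}.

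\subsection{Range characterization and mapping properties}

Let $L^2_+$ be the space of $u\in L^2(\partial_+SM,d\Sigma^2)$ which are invariant under the map $\Sc_A$ that reverses the orientation of geodesics. Equivalently, $A_-u$ is fiberwise odd. Let $\Cal$ be the space of $u\in L^2_+$ such that $A_-u$ is smooth. On $L^2_+$ we consider
\begin{align*}
C_-:=\tfrac12A_-^*H_-A_-,\qquad A_-^*v:=(v-v\circ\Sc)|_{\partial_+SM},
\end{align*}
where $H_-$ multiplies the fiber mode $e^{ik\alpha}$ by $-i\sign k$ for $k$ odd, and by $0$ for $k$ even.

We will see that $\DD$ on $C^\infty(M)$ and $-T^2$ on $\Cal$ are essentially self-adjoint and bounded below by $1$, in $L^2(M,w\,dVol_g)$ and $L^2_+$ respectively. For $s\in\Rm$, define $\wtH^s(M)$ and $H^s_{T,+}$ as the completions of $C^\infty(M)$ and $\Cal$ for the norms $\|\DD^{s/2}f\|$ and $\|(-T^2)^{s/2}u\|$. For $s\ge0$ they are the domains of these powers. For $s<0$, all operators are extended by continuity.

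\begin{proposition}[{\cite[Lemma 3, Corollary 4]{M20}}]\label{prop:normal}
We have $\bigcap_s\wtH^s(M)=C^\infty(M)$. Moreover, $I_0^*I_0w(\wtH^s(M))=\wtH^{s+1}(M)$ for all $s\in\Rm$, and $I_0^*I_0(C^\infty(M))=C^\infty(M)$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 6]{M20}}]\label{thm:main2}
For every $s\in\Rm$,
\begin{align*}
I_0(\wtH^s(M))&=\{u\in H^{s+1/2}_{T,+}:\ C_-u=0\},\\
I_0(C^\infty(M))&=\{u\in\Cal:\ C_-u=0\},
\end{align*}
and for every $f\in\wtH^s(M)$,
\begin{align}
\|I_0(wf)\|_{H^{s+1/2}_{T,+}}=\sqrt c\ \|f\|_{\wtH^s(M)}. \label{eq:sharp}
\end{align}
\end{theorem}

\medskip
{\bf Outline.} Theorem \ref{thm:main1} is proved for the Euclidean unit disk in Section \ref{sec:Euclidean}, and in general in Section \ref{sec:CCD}. Section \ref{sec:mapping} contains the proofs of Proposition \ref{prop:normal} and Theorem \ref{thm:main2}.

\section{The Euclidean unit disk}\label{sec:Euclidean}

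In this section $\kappa=0$ and $R=1$, so that $M=\Dm$, $w=1$ and $c=4\pi$. We write $z\cdot\zeta=\mathrm{Re}(z\bar\zeta)$ and use the coordinates
\begin{align*}
t:=\alpha+\pi/2,\qquad\theta:=\beta+t
\end{align*}
on the torus $\partial S\Dm$. Then $\partial_+S\Dm=\{0\le t\le\pi\}$ and $d\Sigma^2=d\theta\,dt$. The geodesic issued from $(\theta,t)$ is the chord from $e^{i(\theta-t)}$ to $e^{i(\theta+t)}$, which has length $2\sin t$ and lies on the line $z\cdot e^{i\theta}=\cos t$. Hence
\begin{gather}
I_0f(\theta,t)=\sin t\int_{-1}^1f\big(e^{i\theta}(\cos t+iy\sin t)\big)\,dy, \label{eq:I0}\\
\Sc(\theta,t)=(\theta,-t),\qquad\Sc_A(\theta,t)=(\theta+\pi,\pi-t). \label{eq:scatter}
\end{gather}

\subsection{Intertwiners}

For fixed $\theta$, Fubini's theorem gives
\begin{align*}
\int_0^\pi I_0f(\theta,t)\,h(\cos t)\sin t\,dt=\int_\Dm f(z)\,h(z\cdot e^{i\theta}).
\end{align*}
Since $|I_0f|^2\le2\sin t\ I_0(|f|^2)$, the case $h=1$ shows that $I_0$ is bounded on $L^2$. The general case shows that $I_0^*u$ is a superposition of ridge functions:
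\begin{align}
I_0^*u(z)=\int_0^{2\pi}h(\theta,z\cdot e^{i\theta})\,d\theta\qquad\text{if}\quad u(\theta,t)=\sin t\ h(\theta,\cos t). \label{eq:adj}
\end{align}

With $z=\rho e^{i\omega}$ and $E:=z\cdot\nabla=\rho\partial_\rho$, define
\begin{align}
\DD:=-\Delta+(E+1)^2,\qquad T:=\partial_\beta-\partial_\alpha=-\partial_t. \label{eq:LT}
\end{align}

\begin{lemma}\label{lem:intertw}
The operator $\DD$ is of Kimura type, and it is symmetric on $C^\infty(\Dm)$ with $(\DD f,f)\ge\|f\|^2$. For $u\in C^\infty(\partial_+S\Dm)$, we have $\DD I_0^*u=I_0^*(-T^2)u$ on $\{|z|<1\}$.
\end{lemma}

\begin{proof}
The principal symbol $|\xi|^2-(z\cdot\xi)^2$ is positive definite for $|z|<1$. With $r=1-\rho^2$, the principal part of $-\DD$ is $4\rho^2r\partial_r^2+\rho^{-2}\partial_\omega^2$. Next, $\DD f=f-\mathrm{div}(\nabla f-z\,Ef)$, and the field $\nabla f-z\,Ef$ is tangent to $\partial\Dm$. Therefore
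\begin{align*}
(\DD f_1,f_2)=\int_\Dm\big(f_1\bar f_2+\nabla f_1\cdot\nabla\bar f_2-Ef_1\,E\bar f_2\big),
\end{align*}
which gives the symmetry and, as $|Ef|\le|\nabla f|$, the lower bound.

On a function of $p=z\cdot e^{i\theta}$ alone, $\Delta$ acts as $\partial_p^2$ and $E$ as $p\partial_p$. So $\DD$ acts as $D:=-(1-p^2)\partial_p^2+3p\partial_p+1$. On the other hand,
\begin{align*}
-\partial_t^2\big(\sin t\ h(\cos t)\big)=\sin t\ (Dh)(\cos t).
\end{align*}
In \eqref{eq:adj} the function $h$ is smooth for $|p|<1$, and we conclude by differentiating under the integral sign.
\end{proof}

\subsection{Diagonalization of $I_0$}

The Chebyshev polynomials $\cT_n$ and $\cU_n$, of degree $n$, are defined by
\begin{align}
\cT_n(\cos\delta)=\cos n\delta,\qquad\cU_n(\cos\delta)=\frac{\sin(n+1)\delta}{\sin\delta}=\sum_{k=0}^ne^{i(n-2k)\delta}. \label{eq:cheb}
\end{align}
Differentiating the first formula gives $\cT_{n+1}'=(n+1)\cU_n$.

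\begin{lemma}\label{lem:chord}
If $f(z)=\cU_n(z\cdot e^{i\phi})$, then
\begin{align*}
I_0f(\theta,t)=\frac{2}{n+1}\,\cU_n(\cos(\theta-\phi))\,\sin(n+1)t .
\end{align*}
\end{lemma}

\begin{proof}
Put $\delta=\theta-\phi$. By continuity we may assume $\sin\delta\sin t\ne0$. Along the chord, $z\cdot e^{i\phi}$ runs at constant speed from $\cos(\delta-t)$ to $\cos(\delta+t)$. The mean of $f$ over the chord is thus a difference quotient of the primitive $\cT_{n+1}/(n+1)$, namely
\begin{align*}
\frac{\cos(n+1)(\delta-t)-\cos(n+1)(\delta+t)}{(n+1)\big(\cos(\delta-t)-\cos(\delta+t)\big)}=\frac{\sin(n+1)\delta\ \sin(n+1)t}{(n+1)\sin\delta\,\sin t}.
\end{align*}
Multiply by the length $2\sin t$.
\end{proof}

The functions
\begin{align*}
\psi_{n,m}(\theta,t):=\frac1\pi e^{im\theta}\sin(n+1)t,\qquad n\ge0,\quad m\in\Zm,
\end{align*}
form an orthonormal basis of $L^2(\partial_+S\Dm)$, and $-T^2\psi_{n,m}=(n+1)^2\psi_{n,m}$. Let
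\begin{align*}
\Lambda:=\{(n,m):\ |m|\le n,\ m\equiv n \bmod 2\},\qquad\sigma_n:=\sqrt{\frac{4\pi}{n+1}}.
\end{align*}
For $(n,m)\in\Lambda$, define a polynomial of degree at most $n$ by
\begin{align}
Z_{n,m}(z):=\frac1{\sigma_n}I_0^*\psi_{n,m}(z)\stackrel{\eqref{eq:adj}}{=}\frac1{\pi\sigma_n}\int_0^{2\pi}e^{im\phi}\,\cU_n(z\cdot e^{i\phi})\,d\phi. \label{eq:Z}
\end{align}

\begin{theorem}\label{thm:SVD}
The $Z_{n,m}$ form an orthonormal basis of $L^2(\Dm)$, and those with $n\le d$ span the polynomials of degree at most $d$. They satisfy
\begin{align*}
I_0Z_{n,m}=\sigma_n\psi_{n,m},\qquad\DD Z_{n,m}=(n+1)^2Z_{n,m}.
\end{align*}
For $(n,m)\notin\Lambda$, we have $I_0^*\psi_{n,m}=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:adj} and Lemma \ref{lem:chord}, for all $n\ge0$ and $m\in\Zm$,
\begin{align*}
I_0I_0^*\psi_{n,m}=\frac{2\sin(n+1)t}{\pi(n+1)}\int_0^{2\pi}e^{im\phi}\,\cU_n(\cos(\theta-\phi))\,d\phi .
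\end{align*}
By \eqref{eq:cheb}, this equals $\sigma_n^2\psi_{n,m}$ if $(n,m)\in\Lambda$, and $0$ otherwise. Hence $I_0Z_{n,m}=\sigma_n\psi_{n,m}$. Pairing with $\psi_{n',m'}$ shows that the $Z_{n,m}$ are orthonormal, and that $I_0^*\psi_{n,m}=0$ off $\Lambda$.

There are $(d+1)(d+2)/2$ functions $Z_{n,m}$ with $n\le d$. This is the dimension of the space of polynomials of degree at most $d$, so they span it. Polynomials are dense in $L^2(\Dm)$, so the system is complete. The eigenvalue equation follows from Lemma \ref{lem:intertw}.
\end{proof}

\subsection{Smooth functions and the functional relation}

\begin{lemma}\label{lem:smooth}
A function $f=\sum_\Lambda f_{n,m}Z_{n,m}$ in $L^2(\Dm)$ belongs to $C^\infty(\Dm)$ if and only if $f_{n,m}=O((n+1)^{-N})$ for every $N$. In that case the series converges absolutely in every $C^j(\Dm)$.
\end{lemma}

\begin{proof}
If $f$ is smooth, the symmetry of $\DD$ gives $(n+1)^{2N}|f_{n,m}|\le\|\DD^Nf\|$.

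Conversely, \eqref{eq:cheb} shows that $\cU_n$ is a sum of $n+1$ polynomials $\cT_k$ with $k\le n$. In turn, $\cT_k'=k\,\cU_{k-1}$ is a sum of $k^2$ such polynomials. By induction, $\cU_n^{(j)}$ is a sum of at most $(n+1)^{2j+1}$ of them, each bounded by $1$ on $[-1,1]$. By \eqref{eq:Z}, every partial derivative of order $j$ of $Z_{n,m}$ is then bounded on $\Dm$ by $(n+1)^{2j+2}$. Rapid decay of the coefficients therefore gives absolute convergence in every $C^j(\Dm)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1} for the Euclidean unit disk]
Lemma \ref{lem:intertw} gives the properties of $\DD$ and the first identity in \eqref{eq:rel1}. If $A_-u$ is smooth, then the $(u,\psi_{n,m})$ are, up to a constant, Fourier coefficients of a smooth function on the torus. By Theorem \ref{thm:SVD} and Lemma \ref{lem:smooth}, both sides of that identity are then smooth on $\Dm$, so it holds up to the boundary.

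The second identity in \eqref{eq:rel1} holds for each $Z_{n,m}$. It extends to $C^\infty(\Dm)$ by Lemma \ref{lem:smooth}, because \eqref{eq:I0} is continuous for the $C^\infty$ topologies. Finally, $I_0^*I_0$ multiplies $f_{n,m}$ by $4\pi/(n+1)$, so it preserves $C^\infty(\Dm)$, on which $\DD$ multiplies $f_{n,m}$ by $(n+1)^2$. This is \eqref{eq:rel2}.
\end{proof}

\section{Simple geodesic disks of constant curvature}\label{sec:CCD}

We return to general $(\kappa,R)$, and mark the objects of Section \ref{sec:Euclidean} with the letter $e$.

\subsection{Intertwining diffeomorphisms}

Define
\begin{gather*}
\Phi(z):=\frac{1-\lambda}{R}\,\frac{z}{1-\kappa|z|^2},\\
q(\alpha):=e^{i\alpha}+\lambda e^{-i\alpha}=(1+\lambda)\cos\alpha+i(1-\lambda)\sin\alpha,\qquad\fs(\alpha):=\arg q(\alpha).
\end{gather*}
Since $\fs'=\mathrm{Im}(q'/q)=(1-\lambda^2)/|q|^2>0$, the map $\fs$ is a diffeomorphism of $\Sm^1$, and it preserves $[-\pi/2,\pi/2]$.

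The differential of $\Phi$ multiplies angular vectors by $b:=\frac{1-\lambda}{R(1-\kappa|z|^2)}$ and radial vectors by $wb$. Thus $\Phi$ is a diffeomorphism of $M$ onto $\Dm$, and it pulls back the Euclidean area to
\begin{align}
wb^2(1+\kappa|z|^2)^2\,dVol_g=\frac{(1-\lambda)^2}{R^2}\,w^3\,dVol_g. \label{eq:area}
\end{align}
On $\partial M$ we have $b=1/R$ and $w=w_R:=\frac{1+\lambda}{1-\lambda}$. So $d\Phi$ sends the vector labelled $(\beta,\alpha)$ to
\begin{align}
-\frac{1+\lambda}{R}\,e^{i\beta}(w_R\cos\alpha+i\sin\alpha)=-\frac{w_R}{R}\,e^{i\beta}q(\alpha), \label{eq:dPhi}
\end{align}
whose direction has Euclidean fan-beam coordinates $(\beta,\fs(\alpha))$.

\begin{lemma}\label{lem:velocity}
Along $\gamma=\gamma_{\beta,\alpha}$,
\begin{align*}
\frac{d}{d\ell}\,\Phi(\gamma(\ell))=-\frac{w(\gamma(\ell))^2}{R\,w_R}\,e^{i\beta}q(\alpha).
\end{align*}
In particular, $\Phi\circ\gamma$ traces the Euclidean chord issued from $(\beta,\fs(\alpha))$.
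\end{lemma}

\begin{proof}
Let $X=z/(1+\kappa|z|^2)$ and $Y=1/w$. Along a unit-speed geodesic,
\begin{align*}
\ddot X=-4\kappa X,\qquad\ddot Y=-4\kappa Y.
\end{align*}
This is clear if $\kappa=0$. Otherwise $z\mapsto(2\sqrt{|\kappa|}X,Y)$ is the inverse stereographic projection, an isometric embedding of $(M,4|\kappa|g)$ into the unit sphere ($\kappa>0$) or the unit hyperboloid ($\kappa<0$). The two equations are then the geodesic equation of that surface.

It follows that the Wronskian $\dot XY-X\dot Y$ is constant. As $\Phi$ is a constant multiple of $X/Y$, the velocity of $\Phi\circ\gamma$ is $Y^{-2}=w^2$ times a constant vector. That vector is read off from \eqref{eq:dPhi} at $\ell=0$.
\end{proof}

\subsection{Intertwining operators -- proof of Theorem \ref{thm:main1}}

Set
\begin{align*}
Jf:=\frac{1-\lambda}{R}\,w\cdot(f\circ\Phi),\qquad Ku(\beta,\alpha):=\sqrt{\frac{1+\lambda}{R}\,\fs'(\alpha)}\ u(\beta,\fs(\alpha)).
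\end{align*}
By \eqref{eq:area}, $J$ is unitary from $L^2(\Dm)$ onto $L^2(M,w\,dVol_g)$. The operator $K$ is unitary from $L^2(\partial_+S\Dm)$ onto $L^2(\partial_+SM,d\Sigma^2)$, and we use the same formula on the whole of $\partial SM$. Both operators are bijections between the spaces of smooth functions.

By Lemma \ref{lem:velocity}, the Euclidean length element along $\Phi\circ\gamma$ is $\frac{|q|}{Rw_R}w^2\,d\ell$. Therefore
\begin{align*}
I_0(wJf)(\beta,\alpha)=\frac{1+\lambda}{|q(\alpha)|}\,I_0^ef(\beta,\fs(\alpha))=\sqrt{\frac{R}{1-\lambda}}\ KI_0^ef(\beta,\alpha).
\end{align*}
The adjoint of $I_0w$ on $L^2(M,w\,dVol_g)$ is $I_0^*$, so we have proved
\begin{align}
I_0w=\sqrt{\frac c{4\pi}}\ KI_0^eJ^{-1},\qquad I_0^*=\sqrt{\frac c{4\pi}}\ J(I_0^e)^*K^{-1}. \label{eq:conj}
\end{align}

\begin{lemma}\label{lem:boundary}
The operator $K$ preserves fiberwise parity, and it intertwines $A_-$, $A_-^*$ and $H_-$ with their Euclidean counterparts.
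\end{lemma}

\begin{proof}
The claim on parity follows from $q(\alpha+\pi)=-q(\alpha)$. By \eqref{eq:dPhi} and Lemma \ref{lem:velocity}, the map $(\beta,\alpha)\mapsto(\beta,\fs(\alpha))$ conjugates $\Sc$ to $\Sc^e$. The latter sends $\alpha$ to $\pi-\alpha$. Since $q(\pi-\alpha)=-\overline{q(\alpha)}$, so does $\Sc$, and $\fs'$ is invariant under $\Sc$. This settles $A_-$ and $A_-^*$.

For $j\ge0$ and $\zeta=e^{i\alpha}$,
\begin{align*}
\frac{\sqrt{\fs'}\ e^{i(2j+1)\fs}}{\sqrt{1-\lambda^2}}=\frac{q^{\,j}}{\bar q^{\,j+1}}=\zeta\,\frac{(\zeta^2+\lambda)^j}{(1+\lambda\zeta^2)^{j+1}}.
\end{align*}
As $|\lambda|<1$, the right side contains only positive odd powers of $\zeta$. So $K$ preserves the closed span of the positive odd modes and, by complex conjugation, that of the negative odd modes. It also preserves even functions. On these three subspaces $H_-$ equals $-i$, $i$ and $0$.
\end{proof}

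\begin{proof}[Proof of Theorem \ref{thm:main1}]
Define
\begin{align}
\DD:=J\DD^eJ^{-1},\qquad T:=KT^eK^{-1}. \label{eq:LTkappa}
\end{align}
By \eqref{eq:conj}, the relations \eqref{eq:rel1} and \eqref{eq:rel2} are the conjugates of the Euclidean ones. By Lemma \ref{lem:boundary}, $K$ preserves the condition that $A_-u$ be smooth. Symmetry and the lower bound persist because $J$ is unitary. The Kimura form persists with $r=1-|\Phi|^2$, because $\Phi$ preserves $\omega$ and conjugation by $w$ does not change the principal part.
\end{proof}

\section{Mapping properties -- proof of Theorem \ref{thm:main2}}\label{sec:mapping}

From now on $Z_{n,m}:=JZ^e_{n,m}$ and $\psi_{n,m}:=K\psi^e_{n,m}$, and we denote by $f_{n,m}$ and $u_{n,m}$ the coefficients of $f$ and $u$ in these orthonormal bases. Lemma \ref{lem:smooth} carries over to $M$. By Theorem \ref{thm:SVD} and \eqref{eq:conj}, for $(n,m)\in\Lambda$,
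\begin{align}
I_0w\,Z_{n,m}=\sqrt{\frac c{n+1}}\ \psi_{n,m},\qquad I_0^*I_0w\,Z_{n,m}=\frac c{n+1}\,Z_{n,m}. \label{eq:diag}
\end{align}

By \eqref{eq:scatter}, $\psi^e_{n,m}\circ\Sc^e_A=(-1)^{n+m}\psi^e_{n,m}$, and $A_-^e$ is the odd extension in $t$. Together with Lemma \ref{lem:boundary}, this shows that the $\psi_{n,m}$ with $m\equiv n \bmod 2$ form a basis of $L^2_+$. By Fourier series on the torus, $u\in L^2_+$ belongs to $\Cal$ exactly when $u_{n,m}$ decays rapidly in $n+|m|$.

Thus $\DD$ on $C^\infty(M)$ and $-T^2$ on $\Cal$ both multiply coefficients by $(n+1)^2$, and their domains contain the basis vectors. They are therefore essentially self-adjoint and bounded below by $1$, and
\begin{align}
\|f\|_{\wtH^s(M)}^2=\sum_{\Lambda}(n+1)^{2s}|f_{n,m}|^2,\qquad\|u\|^2_{H^s_{T,+}}=\sum_{m\equiv n}(n+1)^{2s}|u_{n,m}|^2. \label{eq:norms}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
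The first claim follows from \eqref{eq:norms} and Lemma \ref{lem:smooth}, and the second from \eqref{eq:diag} and \eqref{eq:norms}. The third follows from the first two, since $wC^\infty(M)=C^\infty(M)$.
\end{proof}

Equation \eqref{eq:diag} concerns $I_0w$, whereas Theorem \ref{thm:main2} describes the range of $I_0$. The passage from one to the other, which is left implicit in \cite{M20}, uses the next lemma. Further properties of the scale $\wtH^s$ can be found in \cite{BN}.

\begin{lemma}\label{lem:mult}
Multiplication by $a\in C^\infty(M)$ is bounded on $\wtH^s(M)$ for every $s\in\Rm$. In particular, $w\wtH^s(M)=\wtH^s(M)$.
\end{lemma}

\begin{proof}
After conjugating by $J$, we may assume $M=\Dm$. Let $\Pi_n$ be the orthogonal projection onto the span of the $Z_{n,m}$ with $n$ fixed. By Lemma \ref{lem:smooth}, $a=\sum_da_d$, where $a_d=\Pi_da$ is a polynomial of degree at most $d$ and $\epsilon_j:=\sum_{d\ge j}\|a_d\|_\infty$ decays rapidly in $j$.

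By Theorem \ref{thm:SVD}, $\Pi_ka_d\Pi_n=0$ if $k>n+d$. Taking adjoints, the same holds if $n>k+d$. Hence $\|\Pi_ka\Pi_n\|\le\epsilon_{|k-n|}$, and
\begin{align*}
(k+1)^s\|\Pi_k(af)\|\le\sum_n(1+|k-n|)^{|s|}\,\epsilon_{|k-n|}\ (n+1)^s\|\Pi_nf\|.
\end{align*}
Convolution with a summable sequence is bounded on $\ell^2$, which proves the first claim. For the second, take $a=w$ and $a=1/w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We first compute $C_-\psi_{n,m}$ for $m\equiv n\bmod2$. By Lemma \ref{lem:boundary}, we may do so on the Euclidean disk. With $v_\pm:=e^{im\theta\pm i(n+1)t}$, we have there
\begin{align*}
A_-\psi_{n,m}=\frac{v_+-v_-}{2\pi i},\qquad A_-^*v_\pm=\pm2\pi i\,\psi_{n,m}.
\end{align*}
On each fiber, $v_\pm$ is a multiple of the odd mode $e^{i(m\pm(n+1))\alpha}$. Consequently,
\begin{align*}
C_-\psi_{n,m}=-\frac i2\big(\sign(m+n+1)+\sign(m-n-1)\big)\,\psi_{n,m}.
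\end{align*}
The eigenvalue is $0$ if $(n,m)\in\Lambda$, and $\pm i$ otherwise. So $C_-$ is bounded on each $H^s_{T,+}$, and $C_-u=0$ exactly when the coefficients of $u$ vanish off $\Lambda$.

Now \eqref{eq:diag} and \eqref{eq:norms} give \eqref{eq:sharp}, and show that $I_0w$ maps $\wtH^s(M)$ onto $H^{s+1/2}_{T,+}\cap\ker C_-$. By Lemma \ref{lem:mult}, the same is true of $I_0$.

Finally, on $\Lambda$, rapid decay in $n$ is equivalent to rapid decay in $n+|m|$. By \eqref{eq:diag} and Lemma \ref{lem:smooth}, $I_0w$ thus maps $C^\infty(M)$ onto $\Cal\cap\ker C_-$. So does $I_0$, because $wC^\infty(M)=C^\infty(M)$.
\end{proof}

\begin{remark}
We did not use the equality $\bigcap_sH^s_{T,+}=\Cal$ stated in \cite{M20}. It holds after intersecting both sides with $\ker C_-$, which is all that Theorem \ref{thm:main2} requires. It fails in general, as $\sum_{j\ge1}j^{-1}\psi_{0,2j}$ shows.
\end{remark}

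\end{document}
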